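# A short proof of well-posedness for the equatorial Ekman layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rax's existence and uniqueness theorem for the equatorial Ekman layer, treating his three boundary value problems together. It uses no regularity theory and no trace theory at corners. The whole proof is Section 2. A separate section shows by counterexamples that the printed statement needs some qualifications, and removes its extra integrability assumption for uniqueness.

## 1. The problem and the results

### 1.1 Setting

Put $X=\partial_z+z\partial_y$. On $\Omega=(0,\infty)\times J$ consider

$$Xv-\tfrac12\partial_y^4\psi=s_\psi,\qquad X\psi+\tfrac12\partial_y^2v=s_v,\qquad (v,\psi_y,\psi)|_{y=0}=(V,\Upsilon,\Psi).\tag{1}$$

We call $y=0$ the *wall* and write $v(z)$ for $v(\cdot,z)$. There are three cases.

| Case | $J$ | Horizontal conditions | Conditions on test pairs $(w,\phi)$ |
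|---|---|---|---|
| I | $(0,\infty)$ | $\psi(0)=0$ | $\phi=0$ near $z=0$ |
| II | $(0,H)$ | $\psi(0)=0$, $\psi(H)=\Lambda v(H)$ | $\phi=0$ near $z=0$, $\phi(H)=-\Lambda^*w(H)$ |
| III | $(H,\infty)$ | $v(H)=v_H$ | $w=0$ near $z=H$ |

Here $\Lambda$ is a bounded operator from $H^{1/2}_0$ to its dual, with $\langle\Lambda f,f\rangle\le0$. The space $H^{1/2}_0$ consists of the functions on $(0,\infty)$ whose odd extension lies in $H^{1/2}(\mathbb R)$. Let $\mathcal D$ be the space of pairs $q=(w,\phi)$ in $C_c^\infty((0,\infty)\times\bar J)$ that satisfy the last column.

A pair $u=(v,\psi)$, square integrable on bounded subsets of $\Omega$, has *finite energy* if $v_y,\psi_{yy}\in L^2(\Omega)$. Its three wall values are then defined for almost every $z$. Set

$$(u,q)_E=\tfrac12\int_\Omega(v_yw_y+\psi_{yy}\phi_{yy}),\qquad B(u,q)=(u,q)_E+\int_\Omega(vX\phi+\psi Xw).$$

The finite-energy pairs with zero wall values form a Hilbert space $E$ for $(\cdot,\cdot)_E$.

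Let $b(q)=\int_0^\infty v_H\,\phi(H)\,dy$ in case III, and $b=0$ otherwise. Following [7], a *weak solution* is a finite-energy pair with the prescribed wall values such that

$$B(u,q)+b(q)=-\langle s,q\rangle\qquad(q\in\mathcal D).\tag{2}$$

For functions, $\langle s,q\rangle=\int(s_\psi\phi+s_vw)$.

When $s=0$, the equations make $v$ and $\psi$ continuous in $z\in\bar J$ with values in distributions on $(0,\infty)$. Integration by parts gives

$$B(u,q)=\big[\langle v,\phi\rangle+\langle\psi,w\rangle\big]_{z=\inf J}^{z=\sup J}.\tag{3}$$

Thus (2) yields $\psi(0)=0$ in cases I and II, and $v(H)=v_H$ in case III. The literal meaning of the top condition in case II is

$$v(H)\in H_0^{1/2},\qquad\psi(H)=\Lambda v(H).\tag{T}$$

Each $q\in\mathcal D$ has compact support, so there is a unique $Kq\in E$ with

$$(u,Kq)_E=\int_\Omega(vX\phi+\psi Xw)\qquad(u\in E).$$

We allow every source satisfying $|\langle s,q\rangle|\le C(\|q\|_E+\|Kq\|_E)$. By Hardy's inequality, this covers the class $E_1'$ of [7].

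### 1.2 Previous results

The model is due to Stewartson [8]. Marcotte, Dormy and Soward [6] solved it numerically. The only proof of well-posedness I know is that of Rax [7]. Arendt, Chalendar and Eymard [1] later developed an abstract theory for equations of this type, in which uniqueness depends on a boundary sign condition that must be checked in each problem.

Rax's Theorem 1 concerns $s=0$. It states that a weak solution exists in all three cases for $V,\Upsilon,v_H\in H_0^{1/2}$ and $\Psi\in H^{3/2}$ with $\Psi(0)=0$, and that it is unique if $v,\psi\in L^2$. His Theorems 2(i) and 3 include sources. Uniqueness without the $L^2$ assumption is left open in cases I and III.

Rax calls Theorem 1 a "simplified statement". His proof also assumes $zV,z\Upsilon\in H^{1/2}$ and $z\Psi\in H^{3/2}$ [7, Lemma 1]. Read without qualifications, the statement is false, as Theorem 2(c),(d) below shows.

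### 1.3 Results

**Theorem 1.** *Let $V,\Upsilon\in H^{1/2}(J)$ and $\Psi\in H^{3/2}(J)$, and let $s$ be as above. Assume:*

- **(H1)** $z^{1/4}V,\ z^{1/4}\Upsilon\in L^2(J)$.
- **(H2)** $\Psi(0)=0$ *in case I, and* $\Psi(0)=\Psi(H)=0$ *in case II.*
- **(H3)** *In case III, $v_H$ is the restriction of some $f\in L^2(\mathbb R)$ with $\int|\hat f(\xi)|^2|\xi|^{-1}d\xi<\infty$.*
- **(H4)** $z^{3/4}\Psi\in L^2(J)$.

*Then a weak solution exists. Two weak solutions with the same data coincide if their difference lies in $L^2(\Omega)$ and, in case II, satisfies (T).*

The weights (H1) and (H4) are weaker than Rax's. The next theorem shows that every qualification of his printed statement is either removable or unavoidable.

**Theorem 2.**

*(a) The $L^2$ assumption in the uniqueness statement can be dropped in all three cases.*

*(b) Hypothesis (H4) can be dropped.*

*(c) Let $s=0$, $V,\Upsilon\in H^{1/2}$, $\Psi\in H^{3/2}$ and $v_H\in L^2$. If a weak solution exists, then (H1) and (H3) hold. In case II with $\Lambda=0$, also $\Psi(H)=0$.*

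*(d) In case II with $\Lambda=-1-\partial_y$, there is a nonzero weak solution in $L^2$ with zero data. So (T) cannot be omitted.*

In cases I and III we therefore obtain Rax's conclusion for exactly those of his data for which it is true, with unconditional uniqueness. In case II, existence is in the weak sense (2), as in [7]. By (d), this does not imply (T) for every $\Lambda$.

### 1.4 What is simpler

We keep two ingredients of [7]: Lions's duality argument [4], here in Hilbert space form, and the flux $\int v\psi\,dy$. The two technical parts are replaced.

1. **Boundary data.** Rax invokes a trace theorem on domains with corners, with its compatibility conditions [3, Theorem 1.5.2.4]. We use one cutoff whose width shrinks to zero at the corners. The lifted wall data then never meet the horizontal conditions.
2. **Uniqueness.** Rax uses a commutator estimate. To evaluate the flux at $z=0$, he also needs a Caccioppoli inequality for $\partial_y^3v$ and $\partial_y^4\psi$, the longest computation in his proof. We need neither. The boundary flux is determined by the fact that $1/z$ is not integrable at $0$.

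Section 2 uses only the Riesz theorem, Plancherel's theorem, mollification and the trace theorem on a straight line.

Throughout, $\theta:\mathbb R\to[0,1]$ is smooth, equals $1$ on $(-\infty,\frac12]$ and vanishes on $[1,\infty)$.

## 2. Proof of Theorem 1

### Step 1. Duality

For $q\in\mathcal D$ we have $(q,Kq)_E=\int_\Omega X(w\phi)$. This is $0$ in cases I and III, and $-\langle\Lambda w(H),w(H)\rangle\ge0$ in case II. Hence

$$\|q+Kq\|_E^2\ge\|q\|_E^2+\|Kq\|_E^2.$$

So $q+Kq\mapsto-\langle s,q\rangle$ is a well-defined bounded functional on a subspace of $E$. The Riesz theorem, applied in the closure of that subspace, gives $u\in E$ with

$$B(u,q)=(u,q+Kq)_E=-\langle s,q\rangle\qquad(q\in\mathcal D).$$

For existence it now suffices to find a finite-energy pair $r$ with the prescribed wall values and

$$|B(r,q)+b(q)|\le C\|q\|_E.\tag{4}$$

Indeed, we then solve in $E$ with the source $s+B(r,\cdot)+b$ and add $r$.

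### Step 2. One cutoff

Let $d(z)$ be the distance from $z$ to $\partial J$. Put

$$\delta=\min\{d^{1/3},(1+z)^{-1/2}\},\qquad S=\Omega\cap\{y<\delta(z)\},\qquad\chi=\theta(y/\delta).$$

The two widths are those of the classical Stewartson and Ekman layers. Since $\delta\le1$, $z\le\delta^{-2}$ and $|\delta'|\le\delta^{-2}$,

$$|\chi_y|\le C\delta^{-1},\qquad|\chi_{yy}|\le C\delta^{-2},\qquad|X\chi|\le C\delta^{-3}.\tag{5}$$

Integrating $h(y,z)^2\le2h(0,z)^2+2y\int_0^\delta h_y^2\,dy$ gives, for $k=1,2$,

$$\|h/\delta^k\|_{L^2(S)}^2\le2\int_J\frac{h(0,z)^2}{\delta^{2k-1}}\,dz+\|h_y/\delta^{k-1}\|^2_{L^2(S)}.\tag{6}$$

**Wall data.** In case III we may assume $\Psi(H)=0$, by subtracting $r_0=(0,\Psi(H)\theta(y)\theta(z-H))$. This is allowed because $w(H)=0$, so one integration by parts gives $|B(r_0,q)|\le C\|q\|_E$.

Now $\Psi$ vanishes on $\partial J$ in every case, and

$$\int_J\Big(\frac{V^2+\Upsilon^2}{\delta}+\frac{\Psi^2}{\delta^3}\Big)dz<\infty.$$

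At infinity this is (H1) and (H4). Near $\partial J$ it follows from $H^{1/2}\subset L^4$ and $|\Psi|\le Cd^{1/2}$.

Extend the data to $\mathbb R$. The trace theorem [5, Ch. 1] gives $P\in H^1(\mathbb R^2)$ and $Q\in H^2(\mathbb R^2)$ with $(P,Q_y,Q)=(V,\Upsilon,\Psi)$ on $y=0$. By (6) and $z\le\delta^{-2}$,

$$\frac P\delta,\ P_y,\ \delta^2XP\in L^2(S),\qquad\frac Q{\delta^2},\ \frac{Q_y}\delta,\ Q_{yy},\ \delta XQ\in L^2(S).\tag{7}$$

By (5), the same holds for $\chi P$ and $\chi Q$. Thus $r=(\chi P,\chi Q)$ has finite energy and the right wall values. On the support of any test pair, $r$ vanishes near the horizontal boundaries. Therefore

$$B(r,q)=(r,q)_E-\int_S\Big(\delta^2X(\chi P)\,\frac\phi{\delta^2}+\delta X(\chi Q)\,\frac w\delta\Big).$$

Applying (6) to $w$, $\phi$ and $\phi_y$ gives $|B(r,q)|\le C\|q\|_E$. This proves (4) when $b=0$.

**The datum $v_H$ in case III.** Take $f$ from (H3), put $t=(z-H)^{1/3}$, and use the heat extension

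$$R(y,z)=\big(e^{t^2\partial_y^2}f\big)\big(y-\tfrac12(z^2-H^2)\big).$$

Then $XR=\frac2{3t}R_{yy}$, $\|R(z)\|_{L^2}\le\|f\|_{L^2}$, and $R(z)\to f$ in $L^2$ as $z\to H$. Plancherel's theorem and $dz=3t^2dt$ give

$$\int_H^\infty\!\!\int_{\mathbb R}|t^{k-1}\partial_y^kR|^2\,dy\,dz=C_k\int\frac{|\hat f|^2}{|\xi|}\,d\xi<\infty\qquad(k=0,1,2).$$

Consequently

$$|B((R,0),q)+b(q)|=\Big|\int_\Omega\Big(\frac12R_yw_y-\frac{2R}{3t}\phi_{yy}\Big)\Big|\le C\|q\|_E.$$

Moreover, $R$ has the three properties of $P$ in (7). Since $\delta\le t$, only $R/\delta\in L^2(S)$ needs checking. For $z\le H+1$ it holds because $t\le C\delta$. For $z\ge H+1$ it follows from (6), since integrating $X(R^2)$ gives

$$\int_{H+1}^\infty zR(0,z)^2\,dz\le\|f\|_{L^2}^2+2\int_\Omega|R/t|\,|tR_{yy}|<\infty.$$

So $|B((\chi R,0),q)|\le C\|q\|_E$ as before. Adding $(R-\chi R,0)$ to $r$ preserves the wall values and gives (4). Existence is proved.

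### Step 3. Uniqueness

We use the following observation.

> $(*)$ Suppose a function has a one-sided limit at $z_0$ and is bounded on that side by $|z-z_0|^{1/2}h(z)$ almost everywhere, with $h\in L^2$. Then the limit is zero.

Otherwise $1/|z-z_0|$ would be integrable near $z_0$.

In the next lemma the Sobolev spaces are on $y>0$.

**Lemma.** *Let $v\in L^2(J;H_0^1)$, $\psi\in L^2(J;H_0^2)$, $Xv\in L^2(J;H^{-2})$ and $X\psi\in L^2(J;H^{-1})$. Assume the horizontal conditions, with (T) in case II and $v_H=0$ in case III. Then*

$$\int_J\big(\langle Xv,\psi\rangle+\langle X\psi,v\rangle\big)\,dz\le0.$$

*Proof.* On bounded subintervals of $J$ we have $v_z=Xv-zv_y\in L^2(H^{-2})$, and likewise $\psi_z\in L^2(H^{-1})$. On such intervals, therefore,

$$\|v(z)-v(z')\|_{H^{-2}}+\|\psi(z)-\psi(z')\|_{H^{-1}}\le C|z-z'|^{1/2}.\tag{8}$$

The flux $F(z)=\int_0^\infty v\psi\,dy$ belongs to $L^1(J)$, and

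$$F'=\langle v_z,\psi\rangle+\langle\psi_z,v\rangle=\langle Xv,\psi\rangle+\langle X\psi,v\rangle.$$

The first equality holds for mollifications in $z$, and passes to the limit because all four factors converge in their local $L^2$ spaces. The second is $\int(v\psi)_y\,dy=0$. So $F\in W^{1,1}(J)$, and it remains to find its limits at the ends of $J$.

- At $z=\infty$ the limit is $0$, since $F$ is integrable.
- At $z=0$ in cases I and II, (8) gives $|F|\le Cz^{1/2}\|v(z)\|_{H^1}$. The limit is $0$ by $(*)$.
- At $z=H$ in case III, similarly, $|F|\le C(z-H)^{1/2}\|\psi(z)\|_{H^2}$. The limit is $0$.

For $z=H$ in case II, extend $v(H)$ oddly and put $U(z)=e^{-(H-z)|D_y|}v(H)$. By Plancherel, $U\in L^2(J;H_0^1)$, $U_z\in L^2(\Omega)$, and $U(z)\to v(H)$ in $H_0^{1/2}$. Write

$$F-\langle\psi(H),U\rangle=\langle v-U,\psi\rangle+\langle\psi-\psi(H),U\rangle.$$

By (8), the right side is bounded by $C(H-z)^{1/2}(\|\psi(z)\|_{H^2}+\|U(z)\|_{H^1})$. Then $(*)$ gives $F(H)=\langle\Lambda v(H),v(H)\rangle\le0$. ∎

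Let $u\in E\cap L^2$ be the difference of two solutions. Then $Xv=\frac12\partial_y^4\psi$ and $X\psi=-\frac12\partial_y^2v$, so the lemma applies. Its conclusion reads $\|u\|_E^2\le0$. **This proves Theorem 1.** ∎

For $\Lambda=0$, condition (T) is unnecessary in Theorem 1: (3) gives $\psi(H)=0$, and the top is treated like the bottom.

## 3. Complements: proof of Theorem 2

Nothing in this section is used for Theorem 1.

### 3.1 Averages along characteristics

Use the coordinates $(x,z)$ with $x=y-z^2/2$. Then $X=\partial_z$ and $\partial_y=\partial_x$. Put $a=\inf J$ and $x_0=-a^2/2$. Fix $\rho\in C_c^\infty(0,1)$ with $\int\rho=1$ and $\int\sigma\rho(\sigma)\,d\sigma=0$, and set

$$A_tf(x,z)=\int\rho(\sigma)f(x+t\sigma,z)\,d\sigma.$$

Let $u$ be a weak solution with $s=0$ and $V,\Upsilon\in L^2(J)$. Extend $g=|v_x|+|\psi_{xx}|$ by zero, and put

$$\gamma(z)=\|g(z)\|_{L^2},\qquad g^*(x,z)=\sup_{t>0}\int_0^1g(x+t\sigma,z)\,d\sigma.$$

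The Hardy–Littlewood maximal inequality states that $\|g^*(z)\|_{L^2}\le C\gamma(z)$.

Let $m=1$ for $f=v$ or $f=\psi_x$, and $m=2$ for $f=\psi$. Then

$$|f-A_tf|+t|\partial_tA_tf|+t^3|\partial_zA_tf|\le Ct^mg^*.\tag{9}$$

For the second term, differentiate under the integral. When $f=\psi$, also integrate by parts once, using $\int\sigma\rho=0$. The first term follows by integration in $t$. For the third, use (1) and move derivatives onto $\rho$ until only $v_x$ or $\psi_{xx}$ remains.

Call a *path* a curve on which $x$ and $t^3-z$ are constant. Along a path, (9) gives

$$\Big|\frac d{dz}A_tf\Big|\le Ct^{m-3}g^*.\tag{10}$$

Sections 3.2–3.5 concern cases I and III. Conditions (H1) and (H4) are automatic in case II.

### 3.2 Necessity of (H1)

Put $G(x,z)=\|g^*(x,\cdot)\|_{L^2(z,\infty)}$ and $e(z)=\|\gamma\|_{L^2(z,\infty)}$. Then $\|G(\cdot,z)\|_{L^2}\le Ce(z)$.

Let $f=v$ or $\psi_x$, and follow the path starting at $(x,z)$ with $t=\tau$. Along it, $\int t^{-4}dz=3/\tau$. If $G(x,z)<\infty$, then (10) shows that the average has a limit $c$ at infinity, and

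$$|A_\tau f(x,z)-c|\le C\tau^{-1/2}G(x,z).\tag{11}$$

The averages on two given paths differ by at most a constant times $\gamma(z)$, because $|f(x,z)-f(x',z)|\le|x-x'|^{1/2}\gamma(z)$. Since $\gamma\in L^2$, the limit $c$ is the same for all paths.

The wall value $f_0(z)$ differs from $A_\tau f(-z^2/2,z)$ by at most $C\tau^{1/2}\gamma(z)$. Taking $\tau=z^{-1/2}$ gives

$$z^{1/2}|f_0(z)-c|^2\le C\gamma(z)^2+Cz\,G(-z^2/2,a)^2.$$

The right side is integrable on $J$. Since $f_0\in L^2(J)$, we conclude that $c=0$ and that (H1) holds.

For example, $V=z(1+z)^{-5/3}$ lies in $H_0^{1/2}$ but admits no finite-energy solution.

### 3.3 Uniqueness without the $L^2$ assumption

Let $u\in E$ have zero data. Constants may now depend on $u$. By (9), and (11) with $\tau=\ell$,

$$\|(v,\psi_x)\|_{L^2(\Omega\cap\{Z<z<Z+\ell^3\})}\le C\ell\,e(Z)\qquad(Z\ge a).\tag{12}$$

We next bound $\psi$. For $x<x_0$, put $z_0=\sqrt{-2x}$ and follow the path $t=(z-z_0)^{1/3}$ from the wall. By (10), the variation of $A_t\psi$ between $z_0$ and $z$ is at most $Ct^{1/2}G(x,a)$.

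Near $z_0$, the average involves only points with $y\le2t$. Since $|\psi|\le y^{3/2}\gamma$, it is bounded by $C(z-z_0)^{1/2}\gamma(z)$. Its limit at $z_0$ is therefore zero by $(*)$, and

$$|\psi|\le Ct^2g^*+Ct^{1/2}G(x,a)\qquad(x<x_0).$$

Let $\Omega_\ell=\Omega\cap\{x<x_0+\ell,\ z<a+\ell^3\}$, a bounded set. On its part $x<x_0$, the $L^2$ norm of $\psi$ is thus at most $C\ell^2$. Extend $\psi$ by zero across the wall and write $\psi(x)=\psi(x-\ell)+\int_{x-\ell}^x\psi_x$. With (12), this gives

$$\|\psi\|_{L^2(\Omega_\ell)}\le C\ell^2.\tag{13}$$

Apply the lemma to $\eta u$, where $\eta=\theta((x-x_0)/\ell)\,\theta((z-a)/\ell^3)$. It gives

$$(u,\eta^2u)_E+\int_\Omega v\psi\,X(\eta^2)\le0.$$

Expand the first term. We have $|\partial_x^k(\eta^2)|\le C\ell^{-k}$ and $|X(\eta^2)|\le C\ell^{-3}$, so (12) and (13) yield

$$\int_\Omega\eta^2(v_x^2+\psi_{xx}^2)\le C\|g\|_{L^2(\{x>x_0+\ell/2\})}+Ce(a+\ell^3/2).$$

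The right side tends to $0$ as $\ell\to\infty$. Hence $u=0$.

### 3.4 Necessity of (H3)

Write $[p]^2=\iint_{\mathbb R^2}|p(x)-p(x')|^2|x-x'|^{-2}dx\,dx'$, and let $t=(z-a)^{1/3}$. If $k\in C_c^\infty(-1,1)$ has mean zero, then

$$\int_a^\infty\!\!\int_{\mathbb R}\Big|t^{-2}\int k(\sigma)p(x+t\sigma)\,d\sigma\Big|^2dx\,dz\le C[p]^2.\tag{14}$$

Indeed, the integrand is at most $Ct^{-5}\int_{|h|<t}|p(x+h)-p(x)|^2dh$. Now use $dz=3t^2dt$ and integrate in $t$ first.

In case III,

$$\frac d{dz}A_tv=t^{-2}\int\Big(\tfrac13\sigma\rho(\sigma)\,v_x(x+t\sigma,z)+\tfrac12\rho''(\sigma)\,\psi_{xx}(x+t\sigma,z)\Big)d\sigma.$$

Both kernels have mean zero. Multiply by $p\in C_c^\infty(x_0,\infty)$, integrate in $x$ and $z$, and move the kernels onto $p$. The integral $\int pA_tv\,dx$ tends to $\int pv_H$ at $z=H$, and to $0$ at infinity by (11). So (14) gives

$$\Big|\int pv_H\Big|\le C[p].\tag{15}$$

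Since $[p]^2$ is a constant multiple of $\int|\xi||\hat p|^2$, the Riesz theorem gives a distribution $f_1$ that equals $v_H$ on the half-line and satisfies $\int|\hat f_1|^2/|\xi|<\infty$. Extend $v_H$ by zero and set

$$f=A_1f_1+v_H-A_1v_H.$$

As $A_1$ averages to the right, $f=v_H$ on the half-line. The Fourier multiplier of $A_1$ is a Schwartz function equal to $1$ at the origin, so $f$ satisfies (H3).

For example, $v_H=y(1+y)^{-5/3}\in H_0^{1/2}$ admits no finite-energy solution. Dilating a nonnegative bump $p$ in $y$ leaves $[p]$ fixed and makes the left side of (15) unbounded.

### 3.5 Removing (H4)

By linearity and Theorem 1, we may assume that $\Psi$ vanishes for $z<z_1$, with $z_1$ large. Put $p(x)=\Psi(\sqrt{-2x})$ for $x<0$, and $p=0$ otherwise. A change of variables and $4zz'\le(z+z')^2$ give

$$[p]^2\le[\Psi]^2+4\int\Psi^2\,\frac{dz}z<\infty.$$

Let $M=A_tp$, with $t=(z-a)^{1/3}$. It vanishes in $\Omega\cap\{z<z_1\}$. Apply (14) to the kernels $\rho''$ and $\sigma\rho$. This shows that $M_{xx}\in L^2$, and that $XM=W_x$ for some $W\in L^2$. Hence $|B((0,M),q)|\le C\|q\|_E$.

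For $z\ge z_1-1$, the wall values of $M$ and $M_x$ are

$$\Psi_1(z)=\int\rho(\sigma)\Psi(z-h)\,d\sigma,\qquad\Upsilon_1(z)=-\int\rho(\sigma)\frac{\Psi'(z-h)}{z-h}\,d\sigma,$$

where $h=z-\sqrt{z^2-2t\sigma}=t\sigma/z+O(z^{-2})$. The maps $z\mapsto z-h$ have first derivative in $[\frac12,2]$ and bounded second derivative, uniformly in $\sigma$. Thus $\Psi_1\in H^{3/2}$, $\Upsilon_1\in H^{1/2}$ and $z\Upsilon_1\in L^2$.

Put $D(z)^2=\int|\Psi'(z-\zeta)-\Psi'(z)|^2\zeta^{-2}d\zeta$. Then $D\in L^2$, because $\Psi'\in H^{1/2}$. By Cauchy–Schwarz,

$$|\Psi(z-h)-\Psi(z)+h\Psi'(z)|\le h^{3/2}D(z)\le CD(z)/z.$$

Also $\int\rho h\,d\sigma=O(z^{-2})$. Therefore $z(\Psi-\Psi_1)\in L^2$.

Apply Theorem 1 with wall data $(V,\Upsilon-\Upsilon_1,\Psi-\Psi_1)$ and source $s+B((0,M),\cdot)$, then add $(0,M)$. This proves (b).

### 3.6 Case II

**Uniqueness without the $L^2$ assumption.** Let $u\in E$ have zero data. By (9), $f-A_1f$ and $XA_1f$ lie in $L^2(\Omega)$ for $f=v,\psi$. The part $x<0$ of $\Omega$ is bounded, and $A_1f(H)$ is smooth up to the wall.

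For $x>0$, integrate upward from $\psi(0)=0$. This gives $\psi\in L^2(\Omega)$ and $A_1\psi(H)\in L^2$. Integrating downward from $z=H$ then shows that

$$A_1v(H)\in L^2\quad\Longrightarrow\quad u\in L^2(\Omega).\tag{16}$$

Under (T) the premise holds, so Theorem 1 gives $u=0$. This completes (a).

**Necessity of $\Psi(H)=0$ when $\Lambda=0$.** Return to the variables $(y,z)$. Test with $\phi=0$ and $w=\ell^{-1}\rho(y/\ell)\,\theta((H-z)/\ell^3)$, where $\ell\to0$. Then

$$\|w_y\|_{L^2}\le C,\qquad\|Xw\|_{L^2}\le C\ell^{-2},\qquad\int_\Omega Xw=1.$$

On the box $y<\ell$, $H-z<\ell^3$, we have $\|v_y\|_{L^2}=o(1)$ and $\|\psi-\Psi(H)\|_{L^2}=o(\ell^2)$. The latter follows from Taylor's formula in $y$, since $\Psi$ is continuous, $\Upsilon\in L^4$ and $\psi_{yy}\in L^2$. Hence $0=B(u,q)=\Psi(H)+o(1)$. This completes (c).

**Necessity of (T).** The operator $\Lambda=-1-\partial_y$ is bounded from $H_0^{1/2}$ to its dual. By density of test functions, $\langle\Lambda f,f\rangle=-\|f\|_{L^2}^2$. Test pairs satisfy $\phi=w-w_y$ at $z=H$. So does

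$$q_0=\big((1-\chi)e^y\theta(y),\ -e^y\theta'(y)(1-\theta(z/H))\big).$$

By (5), (6) and $\int_J\delta^{-1}dz<\infty$, we have $q_0\in E$, and $Kq_0$ is defined. For $q\in\mathcal D+\lambda q_0$, the top trace of $w$ tends to $\lambda$ as $y\to0$. Therefore

$$\|q+Kq\|_E^2\ge2(q,Kq)_E=2\int_0^\infty w(w-w_y)\big|_{z=H}\,dy\ge\lambda^2.$$

As in Step 1, there is $u\in E$ with $B(u,q)=\lambda$ for all $\lambda\in\mathbb R$ and all such $q$. It is a nonzero weak solution with zero data.

By (3), $\psi(H)=-v(H)-v_y(H)$ as distributions. Thus $\mu=A_1v(H)$ is smooth on $[0,\infty)$ and satisfies $\mu'+\mu=-A_1\psi(H)\in L^2$. Solving this equation gives $\mu\in L^2$, so $u\in L^2(\Omega)$ by (16). This proves (d). ∎
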